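\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Imtr}{\operatorname{Im\,tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[An optimal stable terminal lemma]{An optimal stable terminal lemma for quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated quotient singularity of dimension $n$ with minimal log discrepancy $\frac n2-D$ is given by a representation which is self-dual up to a summand of dimension $O_\epsilon(D^{2+\epsilon})$. The bound depends neither on $n$ nor on the group, and the exponent $2$ is optimal.
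\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

All varieties and representations in this paper are complex.

The terminal lemma of White and Morrison--Stevens is the arithmetic statement behind the classification of terminal threefold singularities. It describes the isolated cyclic quotient singularities whose minimal log discrepancy is as large as possible. We study those quotient singularities whose minimal log discrepancy is within a bounded distance of this maximum.

\begin{defn}
Let $V$ be a vector space of dimension $n$ and $G\subset\GL(V)$ a non-trivial finite group. If $g\in G$ has eigenvalues $e^{2\pi ix_1},\dots,e^{2\pi ix_n}$ with $0\leq x_j<1$, we call the $x_j$ the \emph{exponents} of $g$ and put $\age(g):=\sum_jx_j$.
\begin{itemize}
\item The \emph{defect} of $G$ is
$$D(G):=\frac n2-\min_{g\neq1}\age(g).$$
\item Write $V=V_0\oplus V'$ as representations of $G$, where $V_0\cong V_0^*$ and $\dim V_0$ is maximal. We call $V'$ the \emph{core} of $V$ and put $N(G):=\dim V'$.
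\end{itemize}
\end{defn}

Suppose that $n\geq2$ and that $G$ acts freely on $V\setminus\{0\}$. Then $(x\in X):=(0\in V/G)$ is an isolated quotient singularity, and its minimal log discrepancy is
$$\mld(x,X)=\frac n2-D(G)\leq\frac n2.$$
For an isolated singularity $\frac1r(a_1,\dots,a_n)$ with $r\geq3$, $N(G)$ is the number of weights that are left once all pairs $(a,-a)$ modulo $r$ have been cancelled. The terminal lemma \cite{Whi64,MS84,Rei87} says that $D(G)=0$ forces $N(G)=0$ in this case. One may ask whether the lemma is stable.

\begin{ques}\label{ques: stable}
For isolated quotient singularities, is $N(G)$ bounded in terms of $D(G)$ alone? If so, how does the best bound grow?
\end{ques}

Borisov \cite{Bor08} conjectured such a bound for cyclic quotient singularities that come in one-parameter families, and related these families to integral ratios of factorials. Bober and Bell--Bober settled the problem for families by the following theorem. See \cite{MMM88,Sou22} for related classifications.

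\begin{thm}[{\cite{Bob09,BB09}}]\label{thm: bober}
Let $u_1,\dots,u_K,v_1,\dots,v_L$ be positive integers with $\sum u_i=\sum v_j$ and $u_i\neq v_j$ for all $i,j$. Assume that $\sum_i\lfloor u_it\rfloor\geq\sum_j\lfloor v_jt\rfloor$ for every real $t$. If $L-K=1$, then $K+L\leq9$. In general, $K+L\ll(L-K)^2(\log\log(L-K+2))^2$.
\end{thm}

This theorem gives no information on the sporadic singularities, which lie in no family and may occur in every dimension. We answer Question \ref{ques: stable} without exceptions, and for non-cyclic groups as well.

\begin{thm}\label{thm: main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If a non-trivial finite group $G\subset\GL(V)$ is abelian, or acts freely on $V\setminus\{0\}$, then
$$N(G)\leq C_\epsilon D(G)^{2+\epsilon}.$$
\end{thm}

The next example shows that the theorem fails for $\epsilon=0$. It also shows that the sporadic case contains the class number problem of Gauss for prime discriminants.

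\begin{ex}\label{ex: residues}
Let $p>3$ be a prime with $p\equiv3\pmod4$, and let $a_1,\dots,a_n$ be the quadratic residues modulo $p$. By Dirichlet's class number formula,
$$\sum_{j=1}^n\left\{\frac{ka_j}p\right\}=\frac n2-\left(\frac kp\right)\frac{h(-p)}2\qquad(p\nmid k).$$
So the Gorenstein singularity $\frac1p(a_1,\dots,a_n)$ has $D=\frac12h(-p)$ and $N=n=\frac{p-1}2$. Infinitely many of these primes satisfy $h(-p)\ll\sqrt p/\log\log p$ \cite{BCE50}, and hence $N/D^2$ is unbounded.
\end{ex}

For these singularities Theorem \ref{thm: main} is Siegel's bound $h(-p)\gg_\epsilon p^{1/2-\epsilon}$. Our proof relies on Siegel's theorem, and $C_\epsilon$ is ineffective. We deduce Theorem \ref{thm: main} from a bound for traces, which needs no hypothesis on the group.

\begin{thm}\label{thm: trace}
For every $\epsilon>0$ there is a constant $C'_\epsilon$ such that
$$|\Imtr(g)|\leq C'_\epsilon D(G)^{1+\epsilon}$$
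for every non-trivial finite group $G\subset\GL(V)$ and every $g\in G$.
\end{thm}

A second argument shows that imaginary quadratic fields of small class number are the only source of ineffectivity.

\begin{thm}\label{thm: effective}
There is an effectively computable constant $C$ with the following property. Let $V/G$ be an isolated quotient singularity, $D:=D(G)$ and $N:=N(G)$. Then $N\leq\exp(C(1+D)^3)$. If $G$ is cyclic of order $r$, then one of the following holds:
\begin{enumerate}
\item $N\leq C(1+D)^2\log^2(2+D)$.
\item There is an imaginary quadratic field of discriminant $-q$ such that $q\mid r$ and
$$h(-q)\sqrt{r/q}\leq12D\,(r/\varphi(r))^{3/2}.$$
\end{enumerate}
\end{thm}

In a fixed dimension, quotient singularities satisfy Shokurov's ascending chain condition (ACC) for minimal log discrepancies \cite{Bor97,Amb06} and his index conjecture \cite{NS22}. Theorem \ref{thm: main} gives versions of both statements in which the dimension varies.

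\begin{thm}\label{thm: acc}
\begin{enumerate}
\item The defects of all non-trivial finite linear groups, in all dimensions, satisfy the descending chain condition. In particular, the numbers $\mld(x,X)-\frac12\dim X$, where $(x\in X)$ runs through all isolated quotient singularities, satisfy the ACC.
\item For an isolated quotient singularity $(x\in X)$, the Cartier index of $K_X$ is bounded in terms of the number $\mld(x,X)-\frac12\dim X$ alone.
\end{enumerate}
\end{thm}

By (1), there is one number $\delta>0$ such that, for every $n$, no isolated quotient singularity of dimension $n$ has minimal log discrepancy in $(\frac{n-1}2-\delta,\frac{n-1}2)$. For cyclic groups, Liu and Xiao \cite{LX19} found the best gaps $\frac1{13}$ and $\frac1{19}$ for $n=3$ and $n=5$. When the order is prime we can say more near $\frac{n-1}2$.

\begin{thm}\label{thm: prime}
Consider isolated singularities $\frac1p(a_1,\dots,a_n)$, where $p$ is an odd prime and $n\geq3$ is odd.
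\begin{enumerate}
\item There is an absolute constant $p_0$ such that, if $p>p_0$, every Gorenstein one with minimal log discrepancy $\frac{n-1}2$ has $N\leq9$.
\item For a given $p$, the minimal log discrepancy $\frac{n-1}2-\frac1p$ occurs for some $n$ if and only if $p\leq19$.
\end{enumerate}
\end{thm}

\begin{ex}
For $p=43,67,163$, Example \ref{ex: residues} gives Gorenstein singularities with minimal log discrepancy $\frac{n-1}2$ and $N=21,33,81$. So Bober's bound $9$ fails for sporadic singularities. Adding pairs $(1,18)$ to the singularity $\frac1{19}(3,4,5,7,18)$ of \cite{LX19} gives the value $\frac{n-1}2-\frac1{19}$ for every odd $n\geq5$.
\end{ex}

We do not determine the sporadic singularities. In particular, we do not know whether $81$ is the largest value of $N$ for $D=\frac12$, or whether one can take $\delta=\frac1{19}$.

\medskip

\noindent\textit{Idea of the proof of Theorem \ref{thm: main}}. A lower bound for the age of $g^{-1}$ is an upper bound for the age of $g$. Thus the sum $f(g)$ of the sawtooth function over the exponents of $g$ is confined to $[-D,D]$. M\"obius inversion expresses $\Imtr(g)$ through the values $f(g^m)$. Bell and Bober \cite{BB09} use such an inversion in mean square on the circle. A mean square estimate on the circle does not control a given finite subgroup, so we use Davenport's uniform estimate \cite{Dav37}, which holds at every rational point. This bounds $\Imtr(g)$. Orthogonality of characters then bounds the core.

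\medskip

\noindent\textit{Sketch of the paper}. Section 2 introduces the function $f$ and compares $N(G)$ with traces. Section 3 collects the results from number theory that we use. Theorems \ref{thm: trace} and \ref{thm: main} are proved in Section 4, Theorem \ref{thm: effective} in Section 5, Theorem \ref{thm: acc} in Section 6, and Theorem \ref{thm: prime} in Section 7. The appendix contains proofs of the first two theorems of Section 3.

\section{Prerequisites}

\subsection{Basic definitions and lemmas}

\begin{defn}
We put $e(x):=e^{2\pi ix}$. We let $\psi(x):=\{x\}-\frac12$ for $x\notin\Zz$, and $\psi(x):=0$ for $x\in\Zz$. For a real number $Q\geq2$, we define
$$R_Q(x):=\frac1\pi\sin2\pi x+\sum_{m\leq Q}\frac{\mu(m)}m\psi(mx),$$
where $\mu$ is the M\"obius function.
\end{defn}

The function $\psi$ is odd. For real $x$ and integers $k$ and $q\geq1$, it has the classical expansions
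\begin{equation}\label{equ: fourier}
\psi(x)=-\sum_{j=1}^\infty\frac{\sin2\pi jx}{\pi j},\qquad
\psi\Big(\frac kq\Big)=\frac i{2q}\sum_{j=1}^{q-1}\cot\Big(\frac{\pi j}q\Big)e\Big(\frac{jk}q\Big).
\end{equation}

We write $z(g)$ for the dimension of the subspace fixed by $g$. The following formula is standard; see \cite{Bor97,NS22}.

\begin{lem}\label{lem: mld}
If a finite group $G\subset\GL(V)$ contains no pseudo-reflection, then
$$\mld(0,V/G)=\min_{g\in G}\big(\age(g)+z(g)\big).$$
\end{lem}

\subsection{Special finite groups}

This subsection bounds the core by traces, for the two kinds of groups in Theorem \ref{thm: main}.

\begin{lem}\label{lem: core}
Let $G\subset\GL(V)$ be a non-trivial finite group, and put $M:=\max_{g\in G}|\Imtr(g)|$.
\begin{enumerate}
\item If $G$ is abelian, then $N(G)\leq\frac2{|G|}\sum_{g\in G}(\Imtr(g))^2\leq2M^2$.
\item If $G$ acts freely on $V\setminus\{0\}$, then $N(G)\leq30M^2$.
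\end{enumerate}
\end{lem}

\begin{proof}
Let $m_\rho$ be the multiplicity in $V$ of an irreducible representation $\rho$. Its multiplicity in the core is $m'_\rho=\max\{m_\rho-m_{\rho^*},0\}$. The virtual representation $V-V^*$ has character $2i\Imtr$. By orthogonality,
\begin{equation}\label{equ: orthogonality}
\sum_\rho m'_\rho\leq\sum_\rho(m'_\rho)^2=\frac2{|G|}\sum_{g\in G}(\Imtr(g))^2.
\end{equation}
This gives (1), since every $\rho$ then has dimension $1$.

In (2), $G$ is a Frobenius complement. By Zassenhaus's theorems \cite[Theorems 18.2 and 18.6]{Pas68}, $G$ has a normal subgroup $H$ of index at most $240$ whose Sylow subgroups are all cyclic. Such a group $H$ is solvable. Its Fitting subgroup $F$ is therefore cyclic, normal in $G$, and equal to its own centralizer in $H$. Let $Z$ be the centralizer of $F$ in $G$. Then $Z$ is normal in $G$ and $Z\cap H=F$, so $[Z:F]\leq240$.

Let $\rho$ be an irreducible constituent of $V$. As the action is free, every character of $F$ occurring in $\rho$ is faithful, and so its stabilizer in $G$ is $Z$. By Clifford's theorem, $\rho$ is induced from an irreducible representation $\sigma$ of $Z$. Since $F$ is central in $Z$, we have $(\dim\sigma)^2\leq[Z:F]$, so $\dim\sigma\leq15$. Thus $\dim\rho\leq15[G:Z]$, and the character of $\rho$ vanishes outside $Z$. Now (\ref{equ: orthogonality}) gives
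$$N(G)\leq15[G:Z]\cdot\frac2{|G|}\sum_{g\in Z}(\Imtr(g))^2\leq30M^2.\qedhere$$
\end{proof}

\subsection{The associated function}

\begin{defn}
The \emph{associated function} of a finite group $G\subset\GL(V)$ is
$$f(g):=\sum_{j=1}^n\psi(x_j),$$
where $x_1,\dots,x_n$ are the exponents of $g\in G$.
\end{defn}

Since $\psi$ and $\sin$ are odd, a self-dual summand of $V$ contributes nothing to $f(g)$ or to $\Imtr(g)$. Both can be computed on the core.

Part (1) of the next lemma is the familiar comparison of $g$ with $g^{-1}$; compare \cite[Lemma 2.9]{LX19} in dimension $5$. Part (2) is the inversion formula on which the paper rests.

\begin{lem}\label{lem: key}
Let $G\subset\GL(V)$ be a non-trivial finite group with associated function $f$, and let $1\neq g\in G$.
\begin{enumerate}
\item We have $|f(g)|+\frac12z(g)\leq D(G)$. In particular, $|f|\leq D(G)$ on all of $G$.
\item Let $x_1,\dots,x_N$ be the exponents of $g$ on the core of $V$ as a representation of $\langle g\rangle$. For every integer $k$ and every $Q\geq2$,
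$$\frac1\pi|\Imtr(g^k)|\leq D(G)(1+\log Q)+\sum_{j=1}^N|R_Q(kx_j)|.$$
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $\psi$,
\begin{equation}\label{equ: age}
\age(g^{\pm1})=\frac n2-\frac{z(g)}2\pm f(g).
\end{equation}
Both ages are at least $\frac n2-D(G)$, and $f(1)=0$. This proves (1). By the definition of $R_Q$,
$$\frac1\pi\Imtr(g^k)=\sum_{j=1}^NR_Q(kx_j)-\sum_{m\leq Q}\frac{\mu(m)}mf(g^{km}).$$
So (2) follows from (1).
\end{proof}

\section{Theorems from number theory}

We state here the arithmetic results in the forms in which they are applied. The first is due to Davenport. The appendix derives it from his exponential sum estimate, and also proves the second.

\begin{thm}[{\cite{Dav37}}]\label{thm: davenport}
For every $s>0$ there is a constant $B_s\geq1$ such that
$$|R_Q(x)|\leq B_s(\log Q)^{-s}$$
for all $x\in\Rr$ and $Q\geq2$.
\end{thm}

\begin{thm}\label{thm: mean square}
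For every integer $r\geq1$ and every $Q\geq2$, we have, with an effective absolute constant,
$$\frac1r\sum_{k=1}^rR_Q\Big(\frac kr\Big)^2\ll\frac{\log^3Q}Q+\frac{Q\log Q}r.$$
\end{thm}

\begin{thm}[{\cite[Chapter 11]{MV07}}]\label{thm: landau}
There is an effective constant $c_1>0$ such that, for every $r\geq3$, all non-principal characters $\chi$ modulo $r$ satisfy $|L(1,\chi)|\geq c_1/\log r$, with the possible exception of one real character.
\end{thm}

\begin{thm}[{Goldfeld, Gross--Zagier; see \cite{Oes85}}]\label{thm: ggz}
There is an effective constant $c_2>0$ such that $h(-q)\geq c_2(\log q)^{1/2}$ for every imaginary quadratic field of discriminant $-q$.
\end{thm}

\begin{thm}[{\cite[Chapters 4 and 11]{Was97}}]\label{thm: cyclotomic}
Let $p$ be an odd prime, and put $B_{1,\chi}:=\sum_{k=1}^{p-1}\chi(k)\psi(k/p)$. The relative class number of $\Qq(e(1/p))$ is
$$h_p^-=2p\prod_{\chi\text{ odd}}\Big(-\frac12B_{1,\chi}\Big).$$
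Moreover (Montgomery, Uchida), $h_p^-=1$ if and only if $p\leq19$.
\end{thm}

\section{Proof of Theorem \ref{thm: trace} and Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: trace}]
We may assume that $g\neq1$. Put
$$D:=D(G),\qquad N:=N(\langle g\rangle),\qquad M:=\max_{k\in\Zz}|\Imtr(g^k)|.$$
If $N=0$ then $M=0$, so assume that $N\geq1$. Lemma \ref{lem: core}(1) gives $N\leq2M^2$. In particular, $M>\frac12$.

Let $s:=2+\frac2\epsilon$, and define $Q$ by $\log Q=(4\pi B_sN)^{1/s}$, so that $\log Q\geq1$. By Lemma \ref{lem: key}(2) and Theorem \ref{thm: davenport},
$$M\leq\pi D(1+\log Q)+\pi NB_s(\log Q)^{-s}\leq2\pi D\log Q+\frac14.$$
Since $\frac14<\frac M2$, we obtain
$$M\leq4\pi D\log Q\leq4\pi D\,(8\pi B_sM^2)^{1/s}.$$
As $1-\frac2s=\frac1{1+\epsilon}$, this means that
$$M\leq\big(4\pi(8\pi B_s)^{1/s}D\big)^{1+\epsilon}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
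By Lemma \ref{lem: core} and Theorem \ref{thm: trace},
$$N(G)\leq30\max_{g\in G}|\Imtr(g)|^2\leq30(C'_{\epsilon/2})^2D(G)^{2+\epsilon}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm: effective}}

All implied constants in this section are absolute and effective.

\begin{proof}[Proof of Theorem \ref{thm: effective}]
Suppose first that the singularity is $\frac1r(a_1,\dots,a_n)$, and let $g$ be the corresponding generator of $G$. We may assume that $N\geq2$, so $r\geq3$. All weights lie in $U:=(\Zz/r\Zz)^\times$. For $u\in U$, let $A(u)$ be the number of weights equal to $u$ minus the number of weights equal to $-u$. Then
$$2N=\sum_{u\in U}|A(u)|,\qquad f(g^k)=\frac12\sum_{u\in U}A(u)\psi\Big(\frac{uk}r\Big).$$
Since $A$ is odd, we may write $A=\sum_\chi c_\chi\chi$, where $\chi$ runs through the odd characters modulo $r$.

\begin{claim}\label{claim: parseval}
We have $\varphi(r)\sum_\chi|c_\chi|^2|L(1,\chi)|^2\leq4\pi^2D^2$.
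\end{claim}

\begin{proof}[Proof of Claim \ref{claim: parseval}]
The partial fraction expansion of the cotangent gives
$$\sum_{u\in U}\chi(u)\cot\Big(\frac{\pi u}r\Big)=\frac{2r}\pi L(1,\chi)$$
for every odd $\chi$, primitive or not. Let $\bar u$ be the inverse of $u$ in $U$. By (\ref{equ: fourier}), for $j\in U$ we have
$$\frac1r\sum_{k=1}^rf(g^k)e\Big(-\frac{jk}r\Big)=\frac i{4r}\sum_{u\in U}A(u)\cot\Big(\frac{\pi j\bar u}r\Big)=\frac i{2\pi}\sum_\chi c_\chi L(1,\bar\chi)\chi(j).$$
Take absolute values, square, and sum over $j\in U$. By Bessel's inequality and Lemma \ref{lem: key}(1), the left side gives at most $D^2$. The right side gives $\frac{\varphi(r)}{4\pi^2}\sum_\chi|c_\chi|^2|L(1,\chi)|^2$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm: effective} continued}. If the exceptional character of Theorem \ref{thm: landau} exists and is odd, call it $\chi_1$ and put $c:=c_{\chi_1}$. Otherwise put $c:=0$ and $\chi_1:=0$. We distinguish three cases.

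\medskip

\noindent\textbf{Case 1}. $r\geq N^6$. Take $Q:=N^3$ in Lemma \ref{lem: key}(2), and take the quadratic mean over $k$ modulo $r$. Multiplication by a weight permutes $\Zz/r\Zz$. So Lemma \ref{lem: core}(1), Minkowski's inequality and Theorem \ref{thm: mean square} give
$$\frac1\pi\sqrt{\frac N2}\leq D(1+3\log N)+O\big(N\cdot N^{-3/2}\log^{3/2}N\big).$$
Hence $N\ll(1+D)^2\log^2N$.

\medskip

\noindent\textbf{Case 2}. $r<N^6$ and $|c|\leq\frac12$. Let $B:=A-c\chi_1$. As $A$ takes integer values, $|A(u)|\leq2|B(u)|$ for every $u$. By Claim \ref{claim: parseval} and Theorem \ref{thm: landau},
$$2N\leq\sum_uA(u)^2\leq4\sum_u|B(u)|^2=4\varphi(r)\sum_{\chi\neq\chi_1}|c_\chi|^2\ll D^2\log^2r.$$
So again $N\ll(1+D)^2\log^2N$.

In both cases we get $\log N\ll\log(2+D)$, and then alternative (1).

\medskip

\noindent\textbf{Case 3}. $r<N^6$ and $|c|>\frac12$. Claim \ref{claim: parseval} gives $\sqrt{\varphi(r)}\,L(1,\chi_1)\leq4\pi D$. The odd real character $\chi_1$ is induced by the character of an imaginary quadratic field of discriminant $-q$, where $q\mid r$. This field has at most $6$ units, so the class number formula gives
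$$L(1,\chi_1)\geq\frac{\pi h(-q)}{3\sqrt q}\cdot\frac{\varphi(r)}r.$$
These two inequalities give alternative (2).

Since $3\leq q\leq r$, we have $\frac rq\log q\geq\log r$. Also $(r/\varphi(r))^{3/2}\ll(\log r)^{1/6}$. Therefore (2) and Theorem \ref{thm: ggz} give $\log r\ll D^3$. All odd characters satisfy $|L(1,\chi)|\gg r^{-2}$, so Claim \ref{claim: parseval} gives
$$2N\leq\varphi(r)\sum_\chi|c_\chi|^2\ll D^2r^4.$$

\medskip

Thus $N\leq\exp(O((1+D)^3))$ in all three cases, and the theorem holds for cyclic groups.

Now let $G$ be arbitrary and $1\neq g\in G$. Then $V/\langle g\rangle$ is isolated, $D(\langle g\rangle)\leq D$, and $|\Imtr(g)|\leq N(\langle g\rangle)$. The bound for $N(G)$ follows from the cyclic case and Lemma \ref{lem: core}(2).
\end{proof}

\section{Proof of Theorem \ref{thm: acc}}

We use two results in a fixed dimension $d$. The minimal log discrepancies at the origin of $d$-dimensional cyclic quotient singularities satisfy the ACC \cite{Bor97,Amb06}. The Cartier index of a $d$-dimensional quotient singularity with minimal log discrepancy $a$ is bounded in terms of $d$ and $a$ \cite{NS22}.

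\begin{proof}[Proof of Theorem \ref{thm: acc}(1)]
Suppose that there is a sequence of groups $G$ whose defects $D=D(G)$ are strictly decreasing. In each $G$ choose an element $g\neq1$ of minimal age. Replacing $G$ by $\langle g\rangle$ does not change $D$. By Lemma \ref{lem: key}(1) and Theorem \ref{thm: main}, the integers $z:=z(g)$ and $N:=N(G)$ are bounded. Passing to a subsequence, we may assume that they are constant. By (\ref{equ: age}),
$$D=\frac z2-f(g).$$
As $D$ is not constant, we have $N\geq1$. If $g^k\neq1$, then $z(g^k)\geq z$, so Lemma \ref{lem: key}(1) gives
\begin{equation}\label{equ: minimal}
f(g^k)\geq\frac z2-D=f(g).
\end{equation}

Let $r$ be the order of $g$ on the core, and let $\frac{b_1}r,\dots,\frac{b_N}r$ be its exponents there. The core has no trivial summand, so $0<b_j<r$ for all $j$. Consider
$$(y\in Y):=\frac1r(b_1,\dots,b_N,1,r-1),$$
and let $\gamma$ be the generator with these weights. Because of the last two weights, $\langle\gamma\rangle$ contains no pseudo-reflection. For $1\leq k<r$, (\ref{equ: age}) and (\ref{equ: minimal}) give
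$$\age(\gamma^k)+z(\gamma^k)=\frac{N+2}2+\frac{z(\gamma^k)}2+f(g^k)\geq\frac{N+2}2+f(g),$$
with equality for $k=1$. The identity gives the larger value $N+2$. By Lemma \ref{lem: mld},
$$\mld(y,Y)=\frac{N+2+z}2-D.$$
This is a strictly increasing sequence in the fixed dimension $N+2$, which contradicts the ACC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc}(2)]
Let $X=V/G$, let $V=V_0\oplus V'$ with core $V'$, and put $D:=D(G)$ and $N:=N(G)$. The Cartier index of $K_X$ is the order of the character $\det V$. The character $\det V_0$ has order at most $2$. So it suffices to bound the order of $\det V'$, and we may assume that $N\geq1$.

The group $G$ acts freely on $V'\setminus\{0\}$, with the same associated function as on $V$. By (\ref{equ: age}), its defect on $V'$ is again $D$. If $N=1$, then $G$ is cyclic and $D=\frac12-\frac1{|G|}$, so $D$ determines $|G|$. If $N\geq2$, then $V'/G$ has minimal log discrepancy $\frac N2-D$, and its Cartier index is the order of $\det V'$. Theorem \ref{thm: main} leaves finitely many values of $N$, and \cite{NS22} bounds the index for each of them.
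\end{proof}

\section{Proof of Theorem \ref{thm: prime}}

\begin{proof}[Proof of Theorem \ref{thm: prime}(1)]
Suppose that there are counterexamples with $p\to\infty$. They have $D=\frac12$. By Theorem \ref{thm: main}, we may assume that $N$ is constant. It is odd, since the weights cancel in pairs. Let $a\in(\Zz/p\Zz)^N$ be the vector of the remaining weights.

By a diagonal argument, we may assume that for each $m\in\Zz^N$ the relation $m\cdot a=0$ either holds for all large $p$ in the sequence or fails for all large $p$. The vectors $m$ of the first kind form a subgroup $R\subset\Zz^N$. It is saturated, because the primes $p$ tend to infinity. It contains $(1,\dots,1)$, by the Gorenstein condition. It contains no standard basis vector $e_i$ and no sum $e_i+e_j$.

Let $T\subset(\Rr/\Zz)^N$ be the subtorus annihilated by $R$. By Weyl's criterion, the uniform measures on the groups generated by $a/p$ converge to the Haar measure of $T$. So every point of $T$ is a limit of points of these groups. By Lemma \ref{lem: key}(1) and continuity,
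$$\Big|\sum_{j=1}^N\psi(x_j)\Big|\leq\frac12$$
for every $x\in T$ with no zero coordinate.

As $R$ is saturated, we can choose $b\in\Zz^N$ orthogonal to $R$ with $b_i\neq0$ and $b_i+b_j\neq0$ for all $i,j$. Let $u_1,\dots,u_K$ be its positive entries and $-v_1,\dots,-v_L$ its negative entries. Then $\sum u_i=\sum v_j$. For irrational $t$, the number
$$\sum_{j=1}^N\psi(b_jt)=\frac{L-K}2-\sum_{i=1}^K\lfloor u_it\rfloor+\sum_{j=1}^L\lfloor v_jt\rfloor$$
lies in $[-\frac12,\frac12]$. Taking $t>0$ small gives $|L-K|\leq1$. Since $N$ is odd, we may assume that $L-K=1$, after replacing $b$ by $-b$ if necessary. Then $\sum\lfloor u_it\rfloor\geq\sum\lfloor v_jt\rfloor$ for irrational $t$, and by right continuity for all $t$. Theorem \ref{thm: bober} gives $N=K+L\leq9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: prime}(2)]
Let $\Lambda$ be the lattice of odd functions $\Zz/p\Zz\to\Zz$. Let $\theta\in\Lambda$ take the values $\pm1$ at $\pm1$ and vanish elsewhere. Let $\Lambda'$ be the group generated by the functions $\psi_a(k):=\psi(ak/p)$, where $1\leq a\leq\frac{p-1}2$.

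\begin{claim}\label{claim: theta}
The value $\frac{n-1}2-\frac1p$ occurs for some odd $n$ if and only if $\theta\in\Lambda'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: theta}]
Suppose that it occurs for $\frac1p(a_1,\dots,a_n)$, with generator $g$, and put $d:=\frac{n-1}2$. Some age is not an integer, so $p\nmid\sum a_j$. After changing the generator, we have $\sum a_j\equiv1\pmod p$. For $1\leq k<p$, $\age(g^k)$ is congruent to $\frac kp$ modulo $\Zz$, and it lies in $[d-\frac1p,d+1+\frac1p]$ by Lemma \ref{lem: key}(1). So $\age(g^k)=d+\frac kp$ for $2\leq k\leq p-2$. The minimum $d-\frac1p$ must be attained at $k=p-1$, and then $\age(g)=d+1+\frac1p$. This says that $f(g^k)=\psi_1(k)+\theta(k)$ for all $k$. Hence $\theta\in\Lambda'$.

Conversely, suppose that $\theta\in\Lambda'$. Since $\psi$ is odd, we can write
$$\psi_1(k)+\theta(k)=\sum_{j=1}^n\psi\Big(\frac{a_jk}p\Big)$$
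with $0<a_j<p$. Adding a pair $(1,p-1)$, we may assume that $n\geq3$. At $k=1$ we get $\frac1p+\frac12=\frac1p\sum a_j-\frac n2$, so $n$ is odd. The minimum of $\psi_1+\theta$ is $-\frac12-\frac1p$. So $\frac1p(a_1,\dots,a_n)$ has the required minimal log discrepancy.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm: prime}(2) continued}. What remains is a form of Iwasawa's index theorem for the Stickelberger ideal \cite[Chapter 6]{Was97}. The functions $\theta(ak)$, $1\leq a\leq\frac{p-1}2$, form a basis of $\Lambda$. The linear map sending $\theta(ak)$ to $\psi_a$ commutes with dilations, and its eigenvalues are the numbers $\frac12B_{1,\chi}$ with $\chi$ odd. By Theorem \ref{thm: cyclotomic}, the $\psi_a$ are linearly independent, and the covolume of $\Lambda'$ is $h_p^-/(2p)$ times that of $\Lambda$.

An integral combination $\sum c_a\psi_a$ lies in $\Lambda$ exactly when $p\mid\sum ac_a$ and $2\mid\sum c_a$. Therefore $[\Lambda':\Lambda\cap\Lambda']=2p$, and so
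$$[\Lambda:\Lambda\cap\Lambda']=h_p^-.$$
The group $\Lambda'$ is stable under dilations, and the dilates of $\theta$ generate $\Lambda$. Hence $\theta\in\Lambda'$ if and only if $h_p^-=1$. By Theorem \ref{thm: cyclotomic}, this happens if and only if $p\leq19$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm: davenport} and Theorem \ref{thm: mean square}}

\begin{proof}[Proof of Theorem \ref{thm: davenport}]
Davenport's exponential sum estimate \cite{Dav37} states that for every $s>0$,
$$\sup_{\alpha\in\Rr}\Big|\sum_{m\leq y}\mu(m)e(m\alpha)\Big|\ll_s\frac y{(\log y)^{s+2}}\qquad(y\geq2).$$
Put $T_y(x):=\sum_{m\leq y}\mu(m)\psi(mx)$. The absolute values of the coefficients in the finite expansion in (\ref{equ: fourier}) add up to $O(\log2q)$. Hence
\begin{equation}\label{equ: T}
|T_y(x)|\ll_s\frac y{(\log y)^{s+1}}
\end{equation}
whenever $x$ is rational with denominator at most $3y^2$.

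The function $T_y$ is affine on the open interval between two consecutive fractions of denominator at most $y$. The two points that trisect this interval have denominators at most $3y^2$. On the interval, $|T_y|$ is at most three times the larger of its values at these two points. So (\ref{equ: T}) holds for all real $x$. By partial summation, $R_Q$ converges uniformly to a function $R_\infty$, and
$$|R_Q(x)-R_\infty(x)|\ll_s(\log Q)^{-s}.$$

It remains to show that $R_\infty=0$. By (\ref{equ: fourier}), the Fourier series of $R_Q$ is
\begin{equation}\label{equ: RQ}
-\sum_{j>Q}\Big(\sum_{m\mid j,\ m\leq Q}\mu(m)\Big)\frac{\sin2\pi jx}{\pi j}.
\end{equation}
So all Fourier coefficients of $R_\infty$ vanish, and $R_\infty=0$ almost everywhere. At every point, each $R_Q$ has one-sided limits and equals their average. This property passes to the uniform limit $R_\infty$, whose one-sided limits must all be $0$. Thus $R_\infty=0$ everywhere.
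\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mean square}]
Let $\tau$ be the divisor function. By (\ref{equ: RQ}) and Parseval's identity,
$$\int_0^1R_Q(x)^2\,dx\ll\sum_{j>Q}\frac{\tau(j)^2}{j^2}\ll\frac{\log^3Q}Q.$$
Directly from the definition, $|R_Q|\ll\log Q$ and the total variation of $R_Q$ on $[0,1]$ is $O(Q)$. So $R_Q^2$ has total variation $O(Q\log Q)$. Its mean over the points $\frac kr$ differs from its integral by at most $\frac1r$ times this variation.
\end{proof}

\end{document}
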